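\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Separable $p$-harmonic functions in a cone:\\
a short proof of the Porretta--V\'eron theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract} We give a short proof of the theorem of
Porretta and V\'eron on the ergodic constant of a quasilinear equation on a
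Riemannian manifold, and hence of Tolksdorf's theorem on $p$-harmonic functions
in cones. Existence comes from Schauder's fixed point theorem and one comparison
with the squared distance to the boundary. No Bernstein estimate, singular
barrier or curvature assumption is needed.}
\medskip

\noindent{\footnotesize{\it 2020 Mathematics Subject Classification}. 35J92,
35P30, 58J05.\\
{\it Key words}. $p$-harmonic functions, cones, ergodic constant, principal
eigenvalue.}

\section{Introduction}

Write the points of $\R^N\setminus\{0\}$ as $r\sigma$, with $r>0$ and
$\sigma\in S^{N-1}$, and consider the cone over a smooth domain $S$ of the
sphere. A function $r^{-\beta}\omega(\sigma)$, positive in the cone and zero on
its lateral boundary, is harmonic exactly when $\omega$ is a first Dirichlet
eigenfunction of $S$ and $\beta(\beta+2-N)$ is the first eigenvalue. For the
$p$-Laplace equation, $p>1$, separation of variables leads instead to
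\begin{equation}\label{sph}
-\dv\big((\beta^2\omega^2+|\nabla\omega|^2)^{p/2-1}\nabla\omega\big)
=\beta\big(\beta(p-1)+p-N\big)(\beta^2\omega^2+|\nabla\omega|^2)^{p/2-1}\omega
\end{equation}
in $S$. The unknown exponent now enters the operator, and in general no Rayleigh
quotient is available.

For $N=2$ this is an ordinary differential equation, solved by Krol \cite{Kr}
when $\beta<0$ and by Kichenassamy and V\'eron \cite{KV} when $\beta>0$. In any
dimension, Tolksdorf \cite{To} showed that exactly one negative $\beta$ allows a
positive solution vanishing on $\partial S$. He found $\omega$ as the asymptotic
profile of a $p$-harmonic function in the cone, and V\'eron \cite{Ve} adapted
this method to $\beta>0$. Porretta and V\'eron \cite{PV1} derived both results
from the following theorem. Throughout the paper, a \emph{smooth bounded domain}
is a connected, relatively compact open set with nonempty smooth boundary.

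\begin{thmA}
Let $S$ be a smooth bounded domain in a $d$-dimensional Riemannian manifold
$(M,g)$, and let $p>1$, $\beta>0$. The problem
\begin{equation}\label{erg}
\left\{\begin{aligned}
&-\dv_g\big((1+|\nabla v|^2)^{p/2-1}\nabla v\big)
+\beta(p-1)(1+|\nabla v|^2)^{p/2-1}|\nabla v|^2\\
&\hspace{45mm}=-\lambda(1+|\nabla v|^2)^{p/2-1}\quad\text{in }S,\\
&\lim_{x\to\partial S}v(x)=\infty
\end{aligned}\right.
\end{equation}
is solvable in $C^2(S)$ for exactly one real number $\lambda=\lambda_\beta$.
This number is positive, and any two solutions differ by a constant.
\end{thmA}

If $\omega=e^{-\beta v}$, then $\nabla\omega=-\beta\omega\nabla v$ and
$\beta^2\omega^2+|\nabla\omega|^2=\beta^2\omega^2(1+|\nabla v|^2)$. Multiplying
by $-(\beta\omega)^{p-1}$, we see that \eqref{erg} is equivalent to the
following problem for $\omega\in C^2(S)\cap C(\bar S)$:
\begin{equation}\label{eig}
\left\{\begin{aligned}
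&-\dv_g\big((\beta^2\omega^2+|\nabla\omega|^2)^{p/2-1}\nabla\omega\big)
=\beta\lambda(\beta^2\omega^2+|\nabla\omega|^2)^{p/2-1}\omega\quad\text{in }S,\\
&\ \omega>0\ \text{ in }S,\qquad \omega=0\ \text{ on }\partial S.
\end{aligned}\right.
\end{equation}
Letting $\beta$ vary gives the second result of \cite{PV1}.

\begin{thmB}
Let $S$ and $p$ be as in Theorem A. There is exactly one $\beta=\beta_S>0$ for
which \eqref{eig}, with $\lambda=\beta(p-1)+p-d-1$, has a solution
$\omega\in C^1(\bar S)\cap C^2(S)$. Any two such solutions are proportional.
\end{thmB}

The proof in \cite{PV1} treats \eqref{erg} as an ergodic problem, in the manner
of Lasry and Lions \cite{LL}. It adds a term $\eps v$, constructs sub- and
supersolutions which blow up on $\partial S$, and proves a gradient bound by
Bernstein's method and the Weitzenb\"ock formula. It then passes to the limit,
first in the boundary data and then in $\eps$. For uniqueness, it reworks
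Lieberman's boundary regularity proof \cite{Li} to cover the operator in
\eqref{eig}, whose degeneracy depends on the unknown. The 2007 version assumes
nonnegative Ricci curvature; this hypothesis is absent from the statement
recalled in \cite{PV2}, and it plays no role here. The extension to nonsmooth
spherical domains in \cite{GV} takes the smooth case as its starting point.

We solve \eqref{eig} directly. After adding a small constant to the right-hand
side, Schauder's theorem gives an eigenfunction of norm one in $C^1(\bar S)$.
To remove the constant we need only an upper bound for the eigenvalue, and we get
it by touching the eigenfunction from below with a multiple of the squared
distance to $\partial S$. Compactness requires no new estimate, because
$e^{\beta t}\omega(x)$ solves a weighted $p$-Laplace equation on $S\times\R$ for
every value of $\lambda$. Thus the standard $C^{1,\gamma}$ theory, on which
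\cite{PV1} also relies, applies without modification.

Several ingredients are borrowed. The operator $\cA$ of Step 2 below, and its
inversion on the positive cone of $C^1(\bar S)$, come from
\cite[Section 3]{PV2}. There they serve a degree argument for Lane--Emden
equations which uses Theorem A as an input. Perturbing and normalizing a positive
compact map is a classical device of Krein--Rutman theory \cite{KR}. Its
nonlinear version \cite{Ma} requires an order preserving map, which the gradient
on the right of \eqref{eig} does not provide. The touching argument that takes
the place of this property is familiar from linear theory \cite{BNV}. Our
comparison lemma is a form of the first of the two uniqueness arguments in
\cite{PV1}. The estimate of $\lambda_\beta$ for small $\beta$ and the final
deduction of Theorem B also follow that paper. For homogeneous solutions of other
equations in cones, see \cite{ASS}, and \cite{BQ}, where eigenpairs of the
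fractional $p$-Laplacian are obtained by a topological method.

\section{The singular case}

Fix $S$, $p$ and $\beta>0$, and let $\nu$ be the outer unit normal. Integrals are
taken with respect to the Riemannian volume. Put
\[
W_u=(\beta^2u^2+|\nabla u|^2)^{1/2},\qquad
\cQ u=-\dv_g(W_u^{p-2}\nabla u),\qquad \cB u=W_u^{p-2}u,
\]
so that the equation in \eqref{eig} reads $\cQ\omega=\beta\lambda\cB\omega$. We
give $W_u^{p-2}\nabla u$ and $\cB u$ the value $0$ where $W_u=0$. Since $p>1$,
both are then continuous functions of $(u,\nabla u)$. Where $u$ is $C^2$ and
$W_u>0$, expanding the divergence gives
\begin{equation}\label{lin}
\cQ u=-W_u^{p-2}L_uu,\qquad
L_u\varphi:=\Delta_g\varphi+(p-2)\big(D^2\varphi(e_u,e_u)
+\beta^2|e_u|^2\varphi\big),
\end{equation}
with $e_u=\nabla u/W_u$. As $|e_u|\le1$, the linear operator $L_u$ has
coefficients bounded independently of $u$, and it is elliptic with constant
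$m=\min(1,p-1)$. Also $L_{tu}=L_u$ for $t>0$. Finally, let
\[
\cP=\{u\in C^2(\bar S):\ u>0\text{ in }S,\ \ u=0\text{ and }
\partial_\nu u<0\text{ on }\partial S\}.
\]
Each $u\in\cP$ is comparable to the distance to $\partial S$ and satisfies
$\min_{\bar S}W_u>0$.

We use three facts from elliptic theory. The first is the usual estimate for the
$p$-Laplacian, written for a separable function; the change of variables is given
in the Appendix.

\begin{itemize}
\item[(R)] If $\lambda\in\R$, $f\in L^\infty(S)$ and
$u\in W^{1,p}_0(S)\cap L^\infty(S)$ is a weak solution of
$\cQ u=\beta\lambda\cB u+f$, then $\|u\|_{C^{1,\gamma}(\bar S)}\le C$. Here
$\gamma\in(0,1)$ and $C$ depend only on $S,g,p,\beta,\lambda$ and on a bound for
$\|u\|_\infty+\|u\|_{W^{1,p}}+\|f\|_\infty$.

\item[(S)] \emph{Schauder theory.} A $C^{1,\gamma}$ weak solution of
$\dv a(x,u,\nabla u)=b(x,u,\nabla u)$ is $C^2$ near $x_0$ if $a,b$ are smooth
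and $\partial_\xi a$ is positive definite near $(x_0,u(x_0),\nabla u(x_0))$
(apply \cite[Theorem 8.32]{GT} to difference quotients). If
$u\in C^2(S)\cap C(\bar S)$ vanishes on $\partial S$ and solves a uniformly
elliptic linear equation with coefficients and right-hand side in
$C^{0,\gamma}(\bar S)$, then $u\in C^{2,\gamma}(\bar S)$ \cite[Lemma 6.18]{GT}.

\item[(H)] \emph{Hopf's lemma.} Let $z\in C^1(\bar S)$ be nonnegative, not
identically zero, and zero on $\partial S$. Suppose that in $\{z>0\}$ it is $C^2$
and satisfies $Lz\le C(z+|\nabla z|)$, where $L$ is linear and uniformly elliptic
with bounded coefficients. Then $z>0$ in $S$ and $\partial_\nu z<0$ on
$\partial S$.
\end{itemize}

\noindent To obtain (H) from \cite[Lemma 3.4]{GT}, absorb the right-hand side
into $L$. That lemma gives $\nabla z\neq0$ at any zero of $z$ lying on the
boundary of a coordinate ball contained in $\{z>0\}$. If $z$ vanished somewhere
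in $S$, there would be such a zero inside $S$, and this is impossible at a
minimum. Hence $z>0$ in $S$, and the lemma applies at every point of
$\partial S$.

By the equivalence of \eqref{erg} and \eqref{eig}, Theorem A is contained in the
next statement.

\begin{theorem}\label{main}
Problem \eqref{eig} has a solution $\omega\in C^2(S)\cap C(\bar S)$ for exactly
one real number $\lambda=\lambda_\beta$. Moreover $\lambda_\beta>0$, the solution
is unique up to a positive factor, and it belongs to $\cP$.
\end{theorem}

\noindent{\it Proof. Step 1: Nonnegative solutions are nondegenerate.} Let
$\lambda\in\R$ and $\delta\ge0$ be constants, and let
$u\in W^{1,p}_0(S)\cap L^\infty(S)$, $u\ge0$, $u\not\equiv0$, be a weak solution
of $\cQ u=\beta\lambda\cB u+\delta$. We claim that $u\in\cP$ and
\begin{equation}\label{nondiv}
-L_uu=\beta\lambda u+\delta W_u^{2-p}.
\end{equation}
By (R), $u\in C^{1,\gamma}(\bar S)$. In $\{u>0\}$ we have $W_u>0$, so by (S) and
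\eqref{lin}, $u$ is $C^2$ there and satisfies \eqref{nondiv}. In particular
$L_uu\le\beta|\lambda|u$ in this set, and (H) gives $u>0$ in $S$ and
$\partial_\nu u<0$ on $\partial S$. Thus $W_u>0$ on $\bar S$. The coefficients
and the right-hand side of \eqref{nondiv} therefore lie in
$C^{0,\gamma}(\bar S)$, and (S) gives $u\in C^2(\bar S)$.
\medskip

\noindent{\it Step 2: An approximate eigenfunction.} Set $\cA=\cQ+\beta^2\cB$.
For $f\in C(\bar S)$, $f\ge0$, the equation $\cA u=f$ is the Euler--Lagrange
equation of the strictly convex, coercive functional
\[
\int_S\Big(\frac1p\,W_u^p-fu\Big),\qquad u\in W^{1,p}_0(S).
\]
It therefore has a unique weak solution $u=\cA^{-1}f$ in this space. Define
$k\ge0$ by $\beta^pk^{p-1}=\max f$. The function
$s\mapsto\beta^p|s|^p/p-f(x)s$ decreases for $s\le0$ and increases for $s\ge k$,
so truncation at the levels $0$ and $k$ does not increase the functional. Hence
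$0\le u\le k$, and $\int_SW_u^p=\int_Sfu\le k\int_Sf$. By (R), with
$\lambda=-\beta$, the map $\cA^{-1}$ sends bounded sets to relatively compact
subsets of $C^1(\bar S)$. It is also continuous: if $f_n\to f$ uniformly, every
$C^1$ limit point of $\cA^{-1}f_n$ solves $\cA u=f$, and so equals $\cA^{-1}f$.

For $0<\eps\le1$, consider the closed convex set and the map
\[
\cK=\{\varphi\in C^1(\bar S):\ \varphi\ge0,\ \varphi|_{\partial S}=0,\
\|\varphi\|_{C^1}\le1\},\qquad
T\varphi=\frac{\cA^{-1}(\cB\varphi+\eps)}{\|\cA^{-1}(\cB\varphi+\eps)\|_{C^1}}.
\]
As $\varphi$ ranges over $\cK$, the numerators form a relatively compact set.
They stay away from $0$, because the weak inequality $\cA u\ge\eps$ passes to
$C^1$ limits. So $T:\cK\to\cK$ is continuous with relatively compact range, and
it has a fixed point $u_\eps$ by Schauder's theorem \cite[Corollary 11.2]{GT}.
Since $\cA$ is homogeneous of degree $p-1$, there is $\kappa_\eps>0$ such that
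\begin{equation}\label{approx}
\cA u_\eps=\kappa_\eps(\cB u_\eps+\eps),\qquad u_\eps\ge0,\qquad
\|u_\eps\|_{C^1}=1.
\end{equation}
By Step 1, $u_\eps\in\cP$ and
$-L_{u_\eps}u_\eps\ge(\kappa_\eps-\beta^2)u_\eps$.
\medskip

\noindent{\it Step 3: The bound on the eigenvalue, and existence.} Fix
$\rho\in\cP$, for instance a smoothed distance to $\partial S$, and let
$c=\min_{\bar S}(\rho^2+|\nabla\rho|^2)>0$. Writing $L=L_{u_\eps}$, we have
\[
L(\rho^2)\ \ge\ 2m|\nabla\rho|^2-C\rho\ \ge\ 2mc-C\rho-2m\rho^2
\ \ge\ -\Lambda\rho^2,
\]
where $C$ and $\Lambda=2m+C^2/(8mc)$ do not depend on $\eps$. The quotient
$u_\eps/\rho^2$ tends to $\infty$ at $\partial S$, so it attains its minimum
$t>0$ at some $x_0\in S$. The function $u_\eps-t\rho^2$ is nonnegative and
vanishes at $x_0$, whence $L(u_\eps-t\rho^2)(x_0)\ge0$. At this point,
\[
(\kappa_\eps-\beta^2)u_\eps\le-Lu_\eps\le-tL(\rho^2)\le\Lambda t\rho^2
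=\Lambda u_\eps .
\]
Thus $\kappa_\eps\le\beta^2+\Lambda$.

The right-hand sides in \eqref{approx} are now uniformly bounded. By the
compactness of $\cA^{-1}$, along a sequence $\eps\to0$ we have $u_\eps\to\omega$
in $C^1(\bar S)$ and $\kappa_\eps-\beta^2\to\beta\lambda$ for some
$\lambda\in\R$. Then $\omega\ge0$, $\|\omega\|_{C^1}=1$ and
$\cQ\omega=\beta\lambda\cB\omega$ weakly. By Step 1, $\omega$ belongs to $\cP$
and solves \eqref{eig}. Testing with $\omega$ gives
\begin{equation}\label{energy}
\int_SW_\omega^{p-2}|\nabla\omega|^2=\beta\lambda\int_SW_\omega^{p-2}\omega^2,
\end{equation}
so $\lambda>0$.
\medskip

\noindent{\it Step 4: Uniqueness.} We first compare two elements of $\cP$.

\begin{lemma}\label{comp}
Let $u,w\in\cP$ and $\mu_1,\mu_2\in\R$ satisfy $-L_uu\le\mu_1u$ and
$-L_ww\ge\mu_2w$ in $S$. Then $\mu_2\le\mu_1$, and in case of equality $u$ and
$w$ are proportional.
\end{lemma}

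\begin{proof}
Assume $\mu_1\le\mu_2$. Multiply $u$ by a positive constant so that
$\sup_Su/w=1$, and put $z=w-u\ge0$. The inequality
$\big|X/|X|-Y/|Y|\big|\le2|X-Y|/|Y|$, for $X=(\beta u,\nabla u)$ and
$Y=(\beta w,\nabla w)$, gives $|e_u-e_w|\le2W_z/W_w$. Since $u\in C^2(\bar S)$
and $\min W_w>0$,
\[
L_wz=L_ww-L_uu+(L_u-L_w)u\le-\mu_1z+C|e_u-e_w|\le C'(z+|\nabla z|).
\]
If $z\not\equiv0$, then $z\in\cP$ by (H). Hence $z\ge\theta w$ for some
$\theta>0$, contrary to $\sup_Su/w=1$. So $u=w$, and the two differential
inequalities force $\mu_1=\mu_2$.
\end{proof}

Now let $\omega\in C^2(S)\cap C(\bar S)$ be any solution of \eqref{eig}, with any
$\lambda\in\R$. For $\tau>0$, the function $(\omega-\tau)^+$ is Lipschitz with
compact support in $S$. Using it as a test function, together with
$\beta\omega\le W_\omega$, we get
\[
\int_{\{\omega>\tau\}}W_\omega^p
=\int_{\{\omega>\tau\}}W_\omega^{p-2}\beta\omega\,
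\big(\lambda(\omega-\tau)+\beta\omega\big)
\le(|\lambda|+\beta)\|\omega\|_\infty\int_{\{\omega>\tau\}}W_\omega^{p-1}.
\]
By H\"older's inequality, $(\omega-\tau)^+$ stays bounded in $W^{1,p}_0(S)$ as
$\tau\to0$. Hence $\omega\in W^{1,p}_0(S)$, and Step 1 gives $\omega\in\cP$ and
$-L_\omega\omega=\beta\lambda\omega$. Given two solutions
$(\lambda_1,\omega_1)$ and $(\lambda_2,\omega_2)$, we can therefore apply
Lemma~\ref{comp} in both orders. It shows that $\lambda_1=\lambda_2$ and that
$\omega_1/\omega_2$ is constant. This proves Theorem~\ref{main}, and with it
Theorem A.\qed
\bigskip

For Theorem B we need three properties of $\lambda_\beta$ as a function of
$\beta$.

\begin{proposition}\label{map}
The function $\beta\mapsto\lambda_\beta$ is strictly decreasing and continuous on
$(0,\infty)$, and $\lambda_\beta\to\infty$ as $\beta\to0$.
\end{proposition}

\begin{proof}
Let $\omega_\beta\in\cP$ be a solution given by Theorem~\ref{main}.
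\smallskip

\noindent{\it Step 1: Monotonicity.} Suppose that $\beta_1<\beta_2$ and
$\lambda_{\beta_1}\le\lambda_{\beta_2}$. By \eqref{erg}, the functions
$v_i=-\beta_i^{-1}\ln\omega_{\beta_i}$ satisfy
\[
\Delta_gv_i+(p-2)\frac{D^2v_i(\nabla v_i,\nabla v_i)}{1+|\nabla v_i|^2}
=\lambda_{\beta_i}+\beta_i(p-1)|\nabla v_i|^2 .
\]
Subtracting, we find that on each compact subset of $S$ the difference
$z=v_1-v_2$ satisfies
\[
\Delta_gz+(p-2)\frac{D^2z(\nabla v_1,\nabla v_1)}{1+|\nabla v_1|^2}
\le C|\nabla z|.
\]
Since $v_i=-\beta_i^{-1}\ln\rho+O(1)$, we have $z\to\infty$ at $\partial S$. So
$z$ is nonconstant and has an interior minimum, against the strong maximum
principle.
\smallskip

\noindent{\it Step 2: Continuity.} Fix $\beta_0>0$ and $u=\omega_{\beta_0}$. For
the parameter $\beta$,
\[
L_uu=\Delta_gu+(p-2)\,
\frac{D^2u(\nabla u,\nabla u)+\beta^2u|\nabla u|^2}{\beta^2u^2+|\nabla u|^2}.
\]
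For $\beta$ near $\beta_0$ the denominator is bounded away from zero on
$\bar S$, so the $\beta$-derivative of this expression is at most $Cu$ in
absolute value. Hence $|L_uu+\beta_0\lambda_{\beta_0}u|\le C|\beta-\beta_0|u$.
Lemma~\ref{comp}, applied to $u$ and $\omega_\beta$ in both orders, yields
$|\beta\lambda_\beta-\beta_0\lambda_{\beta_0}|\le C|\beta-\beta_0|$.
\smallskip

\noindent{\it Step 3: The limit at $0$.} Write $\omega=\omega_\beta$,
$W=W_\omega$ and $q=\min(p,2)$. By \eqref{energy} and $\beta\omega\le W$,
\[
\int_SW^p=\beta(\lambda_\beta+\beta)\int_SW^{p-2}\omega^2
\le\beta^{q-1}(\lambda_\beta+\beta)\int_SW^{p-q}\omega^q .
\]
Poincar\'e's inequality gives $\|\omega\|_p\le C_0\|W\|_p$, with $C_0$
independent of $\beta$. By H\"older's inequality the last integral is then at
most $C_0^q\int_SW^p$. Thus $\lambda_\beta\ge C_0^{-q}\beta^{1-q}-\beta$, which
tends to $\infty$ as $\beta\to0$.
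\end{proof}

\noindent{\bf Proof of Theorem B.} By Proposition~\ref{map}, the function
\begin{equation}\label{Phi}
\Phi(\beta)=\lambda_\beta-(p-1)\beta
\end{equation}
is a continuous decreasing bijection from $(0,\infty)$ onto $\R$. By
Theorem~\ref{main}, the problem in Theorem B is solvable if and only if
$\Phi(\beta)=p-d-1$, and its solutions then lie in $C^2(\bar S)$ and are
proportional.\qed

\section{The regular case and Tolksdorf's result}

Negative exponents need no further work. If $\beta=-\tilde\beta<0$, the
coefficient on the right of \eqref{sph} equals
$\tilde\beta(\tilde\beta(p-1)+N-p)$, and elsewhere only $\beta^2$ occurs. With
$N=d+1$, we thus obtain \eqref{eig} with the positive parameter $\tilde\beta$
and $\lambda=\tilde\beta(p-1)+d+1-p$. Since the function \eqref{Phi} takes the
value $d+1-p$ exactly once, Theorem~\ref{main} gives the following.

\begin{corollary}
Let $S$ and $p$ be as in Theorem A. There is exactly one $\tilde\beta>0$ for
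which
\[
-\dv_g\big((\tilde\beta^2\omega^2+|\nabla\omega|^2)^{p/2-1}\nabla\omega\big)
=\tilde\beta\big(\tilde\beta(p-1)+d+1-p\big)
(\tilde\beta^2\omega^2+|\nabla\omega|^2)^{p/2-1}\omega
\]
has a solution $\omega\in C^1(\bar S)\cap C^2(S)$ which is positive in $S$ and
zero on $\partial S$. Any two such solutions are proportional.
\end{corollary}

On the round sphere $S^{N-1}$ this is the theorem of Tolksdorf \cite{To}.

\appendix
\section{Appendix}

We deduce (R) from the following standard estimate. It is due to DiBenedetto
\cite{DB} and Tolksdorf \cite{To2} in the interior, and to Lieberman \cite{Li} at
the boundary. See also \cite[Theorems 1.1 and 1.2]{An}, where both cases are
stated in local form.

\begin{theorem}\label{reg}
Let $n\ge2$, and let $D_r\subset\R^n$ denote either the ball $\{|y|<r\}$ or the
half-ball $\{|y|<r,\ y_1>0\}$. Let $G$ be a smooth field of symmetric positive
definite matrices on $\bar D_1$, and let $U$ be a weak solution of
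\[
-\dv\big((G\,DU\cdot DU)^{p/2-1}G\,DU\big)=h\quad\text{in }D_1,
\]
with zero trace on $\{y_1=0\}$ in the case of the half-ball. If
$\|U\|_\infty+\|U\|_{W^{1,p}}+\|h\|_\infty\le K$, then
$\|U\|_{C^{1,\gamma}(\bar D_{1/2})}\le C$, where $\gamma\in(0,1)$ and $C$ depend
only on $n,p,G$ and $K$.
\end{theorem}

\begin{proof}[Proof of {\rm(R)}]
Give $S\times(-1,1)$ the metric $\hat g=g+dt^2$, with gradient $\hat\nabla$, and
set
\[
U(x,t)=e^{\beta t}u(x),\qquad \alpha=\lambda-(p-1)\beta .
\]
Then $\hat\nabla U=e^{\beta t}(\nabla u,\beta u)$ and
$|\hat\nabla U|=e^{\beta t}W_u$, so
\[
e^{\alpha t}|\hat\nabla U|^{p-2}\hat\nabla U
=e^{\lambda t}\big(W_u^{p-2}\nabla u,\ \beta\,\cB u\big).
\]
Taking the divergence in the sense of distributions,
\[
-\dv_{\hat g}\big(e^{\alpha t}|\hat\nabla U|^{p-2}\hat\nabla U\big)
=e^{\lambda t}(\cQ u-\beta\lambda\cB u)=e^{\lambda t}f,
\]
and $U$ has zero trace on $\partial S\times(-1,1)$. In local coordinates this is
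the equation of Theorem~\ref{reg}, with $n=d+1$,
\[
G=\big(e^{\alpha t}\sqrt{\det\hat g}\,\big)^{2/p}\,\hat g^{-1},\qquad
h=e^{\lambda t}f\sqrt{\det\hat g}.
\]
Choose finitely many charts of $\bar S\times(-1,1)$, modelled on balls or
half-balls $D_1$, such that the corresponding sets $\bar D_{1/2}$ cover
$\bar S\times\{0\}$. Theorem~\ref{reg} applies in each chart and gives the
required bound for $u=U(\cdot,0)$.
\end{proof}

When $M=S^{N-1}$ and $\lambda=\beta(p-1)+p-N$, the substitution $r=e^{-t}$ turns
$U$ into the separable function $r^{-\beta}u$ on the cone, which is the setting
of \cite{To}. The weight $e^{\alpha t}$ makes the same passage possible for every
$\lambda$.

\end{document}
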